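\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[DIV=13]{typearea}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\frake}{\mathfrak{e}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\cone}{\tilde{\mathcal{K}}^+}
\newcommand{\bs}{\backslash}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Iso}{\operatorname{Iso}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\begin{document}

\title[The Adjoint Theta Lift in Singular Weight]{A Short Proof of Kiefer's Theorem on Theta Lifts of Modular Forms of Singular Weight}
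\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Kiefer proved that the theta lift of a holomorphic orthogonal modular form of singular weight is an invariant vector for the Weil representation, and he expressed this vector through the values of the form in the $0$-dimensional cusps. We give a short proof, in which one integration by parts on the orthogonal group replaces the Laplace operators, their self-adjointness and the expansions of the theta function at the boundary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider an even lattice $L$ of signature $(2,l)$ with $l \geq 3$, its dual $L'$ and its discriminant kernel $\Gamma(L)$, acting on the orthogonal upper half-plane $\IH_l$. A non-constant holomorphic modular form for $\Gamma(L)$ has weight at least $\frac{l}{2}-1$, the singular weight. One source of forms of this weight is the additive lift of \cite[Theorem 14.3]{Borcherds}, applied to vectors in $\IC[L'/L]$ that are invariant under the Weil representation. Kiefer \cite{Kiefer} determined the image of this construction. (For forms outside the image, when $L$ is unimodular, see the recent work \cite{MuellerScheithauer}.)

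His tool is the adjoint lift. It sends a holomorphic modular form $F$ of weight $\kappa \in \IZ$ to
\begin{equation}\label{eq:Lift}
\Phi^*(\tau,F) := \int_{\Gamma(L) \bs \IH_l} F(Z)\, \Theta_L(\tau,Z)\, q(Y)^\kappa \frac{\dd X \dd Y}{q(Y)^l},
\end{equation}
where $\Theta_L$ is the Siegel theta function of Section \ref{sec:Theta}. Write $\Iso_0(L')$ for the primitive isotropic vectors of $L'$, write $\Iso(L'/L)$ for the isotropic elements of $L'/L$, and let
$$\pi_L : \Gamma(L) \bs \Iso_0(L') \to \Iso(L'/L)$$
be reduction modulo $L$. We will give a new proof of the main theorem of \cite{Kiefer} (Theorems 1.4 and 9.3 there).

\begin{thm}[{see Theorem \ref{thm:Main}}]
If $F$ is holomorphic of singular weight $\kappa = \frac{l}{2}-1 > 0$, then $\Phi^*(\tau,F)$ converges absolutely and is an invariant vector, namely
$$\frac{\Gamma(l/2)}{2(2\pi)^{l/2}} \sum_{\gamma \in \Iso(L'/L)} \sum_{\substack{\delta \in \Iso(L'/L) \\ \gamma = k_\delta \delta}} \zeta_+^{k_\delta}(l-\kappa) \sum_{\lambda \in \pi_L^{-1}(\delta)} a_{F,\lambda}(0)\, C(\lambda)\, \frake_\gamma.$$
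Here $\zeta_+^{k_\delta}$ is a partial zeta function, $a_{F,\lambda}(0)$ is the value of $F$ in the cusp $\lambda$, and $C(\lambda)$ is an explicit positive constant.
\end{thm}

Nothing is assumed about hyperbolic planes splitting off $L$. M\"obius inversion then gives

\begin{cor}[{see Corollary \ref{cor:Kernel}}]
If $\pi_L$ is injective, then the kernel of $\Phi^*$ in singular weight consists of the forms with value zero in all $0$-dimensional cusps.
\end{cor}

The only earlier proof that we know of is the one in \cite{Kiefer}. It shows that the lift is harmonic by moving a Laplace operator from $\Theta_L$ to $F$. This requires Zemel's identity between the Laplacians of $\Theta_L$ in $\tau$ and in $Z$, Chernoff's self-adjointness theorem for complete manifolds, and the square-integrability of $F$, of $\Theta_L$ and of the Laplacian of $\Theta_L$. For the last two, $\Theta_L$ is rewritten as a Poincar\'e series along two successive isotropic vectors, and the resulting pieces are estimated separately.

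We use none of this. Instead we write the lift as an integral over $\Gamma(L) \bs O^+(2,l)$. The $\overline{\tau}$-derivative of the Schwartz function behind $\Theta_L$ is a sum of first derivatives along vector fields that annihilate $F$ (Lemma \ref{lem:Identity}), so the lift is holomorphic by partial integration. In weight $0$ it is therefore constant. A single crude estimate (Proposition \ref{prop:Convergence}), with absolute values inside the lattice sum, justifies every step, including the unfolding that evaluates the constant. Apart from the basic facts on modular forms recalled below, we quote only reduction theory and the theta transformation formula, both of which are also used in \cite{Kiefer}.

The ideas have the following sources. Proving holomorphy of a theta integral by showing that the $\overline{\tau}$-derivative of its kernel is exact is the method of Kudla and Millson \cite{KudlaMillson}, see also \cite{BruinierFunke}, \cite{FunkeMillson}. Lemma \ref{lem:Identity} is an identity of their type; for the Shintani kernel in signature $(2,1)$ compare \cite{AlfesSchwagenscheidt}. The estimate on Siegel sets is modelled on Weil's convergence criterion \cite{Weil}. For cusp forms the correspondence goes back to \cite{Oda}, \cite{RallisSchiffmann}. The unfolding of the constant term in Section \ref{sec:Lifting} follows \cite{Kiefer}.

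\section{Orthogonal Modular Forms}\label{sec:Orthogonal}

For the standard facts in this section see \cite[Chapter 3]{Bruinier}. Put $V = L \otimes \IQ$, $q(x) = \frac12 (x,x)$ and $e(s) = e^{2\pi i s}$. Let $\cone$ be one of the two connected components of the complex manifold
$$\{ w \in V(\IC) \mid (w,w) = 0,\ (w,\overline{w}) > 0 \},$$
let $G = O^+(V(\IR))$ be the group of isometries preserving it, and let
$$\Gamma(L) = \{\sigma \in G \mid (\sigma - 1) L' \subseteq L\}.$$

A \emph{hyperbolic pair} consists of isotropic vectors $z, \tilde z \in V$ with $(z,\tilde z) = 1$. Let $W \subseteq V(\IR)$ be their orthogonal complement, and for $Z = X + iY \in W \otimes \IC$ put
$$Z_L := Z - q(Z) z + \tilde z, \qquad \text{so that} \qquad (Z_L,z) = 1, \quad (Z_L, \overline{Z_L}) = 4q(Y).$$
For one component $C$ of $\{Y \in W \mid q(Y) > 0\}$ and $\IH_l := W + iC$, the map
$$\IC^\times \times \IH_l \to \cone, \quad (c,Z) \mapsto cZ_L$$
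is biholomorphic. Thus $G$ acts on $\IH_l \simeq \cone/\IC^\times$, transitively and with kernel $\{\pm 1\}$. We normalize Lebesgue measure on $W$ by an orthogonal basis of vectors with $(x,x) = \pm 1$. The measure $q(Y)^{-l} \dd X \dd Y$ on $\cone/\IC^\times$ is $G$-invariant. It is the same for all hyperbolic pairs, because any two are equivalent under $G$.

\begin{defn}
A \emph{holomorphic modular form} of weight $\kappa \in \IZ$ is a holomorphic $\Gamma(L)$-invariant function $F : \cone \to \IC$ with $F(cw) = c^{-\kappa} F(w)$ for $c \in \IC^\times$, such that for every hyperbolic pair the Fourier expansion of $F_z(Z) := F(Z_L)$ has the form
\begin{equation}\label{eq:Fourier}
F_z(Z) = \sum_{\nu \in \overline{C}} a_{F,z}(\nu)\, e((\nu,Z)).
\end{equation}
Here $\nu$ lies in a lattice in $W$, and the series converges absolutely on $\IH_l$. The coefficient $a_{F,z}(0)$ is independent of $\tilde z$ and is called the \emph{value of $F$ in the cusp $z$}.
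\end{defn}

In \eqref{eq:Lift}, $F(Z)$ stands for $F_z(Z)$.

Let $\lambda \in \Iso_0(L')$ and let $N_\lambda$ be its order in $L'/L$. Then $N_\lambda \lambda$ is primitive in $L$, so we can choose $\lambda' \in L'$ with $(N_\lambda \lambda, \lambda') = 1$. Put
$$K_\lambda := L \cap \lambda^\perp \cap \lambda'^\perp, \qquad \text{so that} \qquad L \cap \lambda^\perp = K_\lambda \oplus \IZ N_\lambda \lambda.$$
By the \emph{tube domain at $\lambda$} we mean the one with $z = \lambda$ and $W = K_\lambda \otimes \IR$. Let $\Gamma(K_\lambda)$ be the group of isometries $\alpha$ of $W$ with $\alpha C = C$ and $(\alpha - 1) K_\lambda' \subseteq K_\lambda$. We recall the shape of the stabilizer of $\lambda$.

\begin{lem}\label{lem:Stabilizer}
On the tube domain at $\lambda$, the stabilizer $\Gamma(L)_\lambda$ acts faithfully as the group of maps $Z \mapsto \alpha Z + N_\lambda b$ with $\alpha \in \Gamma(K_\lambda)$ and $b \in K_\lambda$.
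\end{lem}

\begin{proof}
Put $y = N_\lambda \lambda$. The stabilizer of $\lambda$ in $G$ consists of the products $E_b \alpha$, where $\alpha \in O(W)$ preserves $C$, $b \in W$, and
$$E_b x = x + (x,y) b - (x,b) y - q(b)(x,y) y$$
is an Eichler transformation. Such a product acts by $Z \mapsto \alpha Z + N_\lambda b$. If it lies in $\Gamma(L)$, then $(E_b \alpha - 1)\lambda' = b - q(b) y \in L \cap \lambda^\perp$, so $b \in K_\lambda$. For $b \in K_\lambda$ the formula shows $E_b \in \Gamma(L)$. Finally, $L'$ projects onto $K_\lambda'$ since $K_\lambda$ is primitive in $L$, so $\alpha \in \Gamma(L)$ is equivalent to $\alpha \in \Gamma(K_\lambda)$.
\end{proof}

Let $H_\lambda = \{\eta \in C \mid (\eta,\eta) = 1\}$ with its hyperbolic volume $\dd\eta$. By reduction theory \cite{Borel}, the set $\Gamma(L) \bs \Iso_0(L')$ is finite and $\Gamma(K_\lambda) \bs H_\lambda$ has finite volume.

\begin{defn}\label{defn:Constant}
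With $\varepsilon = \lvert \Gamma(L) \cap \{\pm 1\} \rvert$ and $\vol(K_\lambda) = \vol(W/K_\lambda)$ we set
$$C(\lambda) := 2^{l-1} \varepsilon\, N_\lambda^{l} \vol(K_\lambda) \vol(\Gamma(K_\lambda) \bs H_\lambda) > 0.$$
\end{defn}

\section{Siegel Theta Function}\label{sec:Theta}

From now on $F$ is a holomorphic modular form of integral weight
$$1 \leq \kappa \leq l-2.$$
This includes the case $\kappa = \frac{l}{2} - 1 > 0$. Let $\frake_\gamma$, $\gamma \in L'/L$, be the standard basis of $\IC[L'/L]$, and write $\frake_\lambda = \frake_{\lambda + L}$ for $\lambda \in L'$. The \emph{Weil representation} of $\Mp_2(\IZ)$ is given on the standard generators by
$$\rho_L(T) \frake_\gamma = e(q(\gamma)) \frake_\gamma, \qquad \rho_L(S) \frake_\gamma = \frac{e((l-2)/8)}{\sqrt{\lvert L'/L \rvert}} \sum_{\delta \in L'/L} e(-(\gamma,\delta)) \frake_\delta.$$
It has finite image. For $\tau = u + iv$ in the upper half-plane define
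\begin{equation}\label{eq:Theta}
\Theta_L(\tau,Z) := \frac{v^{l/2}}{2} \sum_{\lambda \in L'} \frac{(\lambda,Z_L)^\kappa}{q(Y)^\kappa}\, e\big(\tau q(\lambda_{Z_L}) + \overline{\tau} q(\lambda_{Z_L^\perp})\big) \frake_\lambda,
\end{equation}
where $\lambda_{Z_L}$ and $\lambda_{Z_L^\perp}$ are the projections of $\lambda$ to the plane spanned by the real and imaginary parts of $Z_L$ and to its orthogonal complement. Poisson summation gives

\begin{thm}[{\cite[Theorem 4.1]{Borcherds}}]\label{thm:Transformation}
Let $k = \kappa + 1 - \frac{l}{2}$. For $(M,\phi) \in \Mp_2(\IZ)$,
$$\Theta_L(M\tau, Z) = \phi(\tau)^{2k} \rho_L(M,\phi)\, \Theta_L(\tau,Z).$$
\end{thm}

We now move the lift to the group. Fix $w \in \cone$ with $(w,\overline{w}) = 2$, and vectors $f_1, \ldots, f_l \in V(\IR)$ orthogonal to $w$ with $(f_i,f_j) = -\delta_{ij}$. On $V(\IR)$ we use the coordinates
$$\xi = (x,w) \in \IC, \qquad x_j = (x,f_j) \in \IR, \qquad \text{so that} \qquad (x,x) = \lvert \xi \rvert^2 - \sum_{j=1}^l x_j^2,$$
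and we consider the Schwartz function
$$\varphi_\tau(x) := v^{l/2} \xi^\kappa \exp\Big(\pi i \tau \lvert \xi \rvert^2 - \pi i \overline{\tau} \sum_{j=1}^l x_j^2\Big).$$
Let $\dd g$ be the Haar measure on the unimodular group $G$ for which $g \mapsto \IC^\times gw$ carries the measure on $\Gamma(L) \bs G$ to the measure $q(Y)^{-l} \dd X \dd Y$ on $\Gamma(L) \bs \IH_l$. For any Schwartz function $\varphi$ on $V(\IR)$ put
$$\theta(g,\varphi) := \sum_{\lambda \in L'} \varphi(g^{-1}\lambda) \frake_\lambda, \qquad I(\varphi) := \int_{\Gamma(L) \bs G} F(gw)\, \theta(g,\varphi)\, \dd g.$$
Suppose $gw = cZ_L$. Then $F(gw)(\lambda,gw)^\kappa = F(Z_L)(\lambda,Z_L)^\kappa$ by homogeneity, and the coordinate $\xi = (\lambda, gw)$ of $g^{-1}\lambda$ satisfies $\lvert \xi \rvert^2 = 2q(\lambda_{Z_L})$. Hence
\begin{equation}\label{eq:LiftOnGroup}
\Phi^*(\tau,F) = \tfrac12 I(\varphi_\tau).
\end{equation}

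For the convergence of $I(\varphi)$ we need Siegel sets. By Meyer's theorem $V$ has Witt rank $1$ or $2$. We use the notation of rank $2$. In rank $1$, omit $d, \tilde d$ as well as the bound $t_2 \geq c_0$ and the integration over $t_2$, and put $t_2 = 1$.

A \emph{frame} consists of two mutually orthogonal hyperbolic pairs $z, \tilde z$ and $d, \tilde d$ in $V$. For $t_1, t_2 > 0$ let $a_t \in G$ multiply $z, \tilde z, d, \tilde d$ by $t_1, t_1^{-1}, t_2, t_2^{-1}$ and fix their orthogonal complement. Let $P^1 \subseteq G$ be the group of all $p$ with $pz = \pm z$ and $pd \in \pm d + \IR z$. A \emph{Siegel set} for the frame is a set
$$\{ p\, a_t\, r \mid p \in \omega,\ t_1/t_2 \geq c_0,\ t_2 \geq c_0,\ r \in U\},$$
where $\omega \subseteq P^1$ is compact, $c_0 > 0$, and $U$ is a maximal compact subgroup of $G$.

\begin{thm}[{\cite[\S\S 12--15]{Borel}}]
The quotient $\Gamma(L) \bs G$ is covered by the images of finitely many Siegel sets, each belonging to some frame. On each of them $a_t^{-1} p\, a_t$ stays in a compact set.
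\end{thm}

On the Lie algebra of the unipotent radical of $P^1$, the element $a_t$ has the eigenvalues $t_1 t_2$ and $t_1/t_2$ once and $t_1$ and $t_2$ each $l-2$ times (in rank $1$ it has the eigenvalue $t_1$ with multiplicity $l$). So Haar measure in the coordinates $p\, a_t\, r$ is $t_1^{-l} t_2^{2-l}\, \dd p\, \frac{\dd t_1}{t_1} \frac{\dd t_2}{t_2}\, \dd r$. Write $p\, a_t\, r = a_t (a_t^{-1} p\, a_t) r$ and rescale $t_1, t_2$ by constants. We obtain finitely many frames and a compact set $B \subseteq G$ such that every continuous $h \geq 0$ on $\Gamma(L) \bs G$ satisfies
\begin{equation}\label{eq:Reduction}
\int_{\Gamma(L) \bs G} h(g)\, \dd g \ll \sum_{\text{frames}} \int_{t_1 \geq t_2 \geq 1} \max_{b \in B} h(a_t b)\; t_1^{-l} t_2^{2-l}\, \frac{\dd t_1}{t_1} \frac{\dd t_2}{t_2}.
\end{equation}

\begin{prop}\label{prop:Convergence}
For every Schwartz function $\varphi$ and every non-empty compact set $\Omega \subseteq \cone$,
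$$\int_{\Gamma(L) \bs G} \max_{w' \in \Omega} \lvert F(gw') \rvert \sum_{\lambda \in L'} \lvert \varphi(g^{-1}\lambda) \rvert\, \dd g < \infty.$$
\end{prop}

\begin{proof}
Fix a frame and let $g = a_t b$ with $t_1 \geq t_2 \geq 1$ and $b \in B$.

The lattice sum is $O(t_1 t_2)$. Indeed, choose a rational basis of eigenvectors of the $a_t$ whose $\IZ$-span contains $L'$. If $x$ has coordinates $y_i$ in this basis, then $\varphi(b^{-1}x) \ll \prod_i (1 + y_i^2)^{-1}$ uniformly in $b \in B$. Now multiply the inequalities $\sum_{n \in \IZ} (1 + n^2/s^2)^{-1} \leq 1 + \pi s$ for the eigenvalues $s = t_1, t_2, 1, \ldots, 1, t_2^{-1}, t_1^{-1}$.

The maximum is $O(t_1^\kappa)$. Indeed, the points of $B\Omega$ are of the form $cZ_L$ with $(c,Z)$ in a compact subset of $\IC^\times \times \IH_l$. Since $a_t Z_L = t_1^{-1} (t_1 a_t Z)_L$, we have
$$F(a_t\, cZ_L) = c^{-\kappa}\, t_1^\kappa\, F_z(t_1 a_t Z).$$
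There is a vector $Y_0 \in C$ with $t_1 a_t Y_0 \in Y_0 + \overline{C}$ for all $t_1 \geq t_2 \geq 1$. In rank $2$ take $Y_0 = \pm(d + \tilde d)$, whose image is $\pm (t_1 t_2\, d + t_1 t_2^{-1} \tilde d)$, and in rank $1$ take any vector of $C$. After shrinking $Y_0$, all $Z$ in our compact set satisfy $Y \in Y_0 + C$, and hence $t_1 a_t Y \in Y_0 + C$. As $(\nu, C) \geq 0$ for $\nu \in \overline{C}$, the expansion \eqref{eq:Fourier} gives the uniform bound
$$\lvert F_z(t_1 a_t Z) \rvert \leq \sum_{\nu} \lvert a_{F,z}(\nu) \rvert\, e^{-2\pi (\nu,Y_0)} < \infty.$$

By \eqref{eq:Reduction} it remains to note that, for $l \geq 3$ and $\kappa \leq l-2$,
\[
\int_{t_1 \geq t_2 \geq 1} t_1^{\kappa + 1 - l}\, t_2^{3-l}\, \frac{\dd t_1}{t_1} \frac{\dd t_2}{t_2} \leq \int_1^\infty \frac{\log t_1}{t_1^2}\, \dd t_1 < \infty. \qedhere
\]
\end{proof}

\section{First-Order Differential Operators}

The Lie algebra $\frakg$ of $G$ consists of the skew-adjoint endomorphisms of $V(\IR)$. An element $A \in \frakg$ acts on smooth functions on $V(\IR)$ by
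$$(D_A \varphi)(x) := \frac{\dd}{\dd s} \varphi(e^{-sA} x) \Big\vert_{s=0}.$$
We extend $A \mapsto D_A$ complex linearly to $\frakg \otimes \IC$. Each $D_A$ is a derivation that preserves Schwartz functions. For $y \in V(\IC)$ it sends the linear function $(x,y)$ to $(x,Ay)$.

\begin{lem}\label{lem:Parts}
If $A \in \frakg \otimes \IC$ satisfies $Aw = 0$, then $I(D_A \varphi) = 0$ for every Schwartz function $\varphi$.
\end{lem}

\begin{proof}
First let $A \in \frakg$ be arbitrary and put $h(g) = F(gw) \theta(g,\varphi)$. Then
$$h'(g) := \frac{\dd}{\dd s} h(g e^{sA}) \Big\vert_{s=0} = \dd F_{gw}(gAw)\, \theta(g,\varphi) + F(gw)\, \theta(g, D_A \varphi).$$
Fix a compact neighbourhood $\Omega$ of $w$ in $\cone$. Cauchy's estimate for the holomorphic function $w' \mapsto F(gw')$ gives $\dd F_{gw}(gAw) \ll \max_{w' \in \Omega} \lvert F(gw') \rvert$, uniformly in $g$. So $h$ and both summands of $h'$ are integrable by Proposition \ref{prop:Convergence}. Right invariance of $\dd g$ and Fubini's theorem yield
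$$\int_{\Gamma(L) \bs G} h'(g)\, \dd g = \int_{\Gamma(L) \bs G} \int_0^1 h'(g e^{sA})\, \dd s\, \dd g = \int_{\Gamma(L) \bs G} \big( h(g e^A) - h(g) \big)\, \dd g = 0,$$
that is,
$$I(D_A \varphi) = - \int_{\Gamma(L) \bs G} \dd F_{gw}(gAw)\, \theta(g,\varphi)\, \dd g.$$
Since $F$ is holomorphic, $\dd F_{gw}$ is complex linear, so this formula extends to all $A \in \frakg \otimes \IC$. Its right-hand side vanishes if $Aw = 0$.
\end{proof}

For $j = 1, \ldots, l$ define $A_j \in \frakg \otimes \IC$ by $A_j x = (x,w) f_j - (x,f_j) w$. Then
\begin{equation}\label{eq:Aj}
A_j w = 0, \qquad A_j \overline{w} = 2 f_j, \qquad A_j f_i = \delta_{ij} w.
\end{equation}
Since $\kappa \geq 1$, the functions $\psi_{j,\tau} := x_j \xi^{-1} \varphi_\tau$ are polynomials times a Gaussian, hence Schwartz functions.

\begin{lem}\label{lem:Identity}
We have
$$\frac{\partial \varphi_\tau}{\partial \overline{\tau}} = \frac{i}{4v} \sum_{j=1}^l D_{A_j} \psi_{j,\tau}.$$
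\end{lem}

\begin{proof}
By \eqref{eq:Aj}, the derivation $D_{A_j}$ sends $\xi \mapsto 0$, $\overline{\xi} \mapsto 2x_j$ and $x_i \mapsto \delta_{ij} \xi$. It therefore sends the exponent of $\varphi_\tau$ to $2\pi i (\tau - \overline{\tau}) x_j \xi = -4\pi v x_j \xi$, and so
$$D_{A_j} \psi_{j,\tau} = (1 - 4\pi v x_j^2)\, \varphi_\tau.$$
On the other hand, $\partial v/\partial \overline{\tau} = i/2$ gives
\[
\frac{\partial \varphi_\tau}{\partial \overline{\tau}} = \Big( \frac{il}{4v} - \pi i \sum_{j=1}^l x_j^2 \Big) \varphi_\tau = \frac{i}{4v} \sum_{j=1}^l (1 - 4\pi v x_j^2)\, \varphi_\tau. \qedhere
\]
\end{proof}

\section{Lifting Modular Forms of Singular Weight}\label{sec:Lifting}

\begin{prop}\label{prop:Holomorphic}
The lift $\Phi^*(\tau,F)$ converges absolutely and is a holomorphic modular form of weight $k = \kappa + 1 - \frac{l}{2}$ for $\rho_L$.
\end{prop}

\begin{proof}
Convergence follows from \eqref{eq:LiftOnGroup} and Proposition \ref{prop:Convergence}, and the transformation law from Theorem \ref{thm:Transformation}. For $\tau$ in a compact set, $\varphi_\tau$ and its first derivatives in $u$ and $v$ are dominated by one Gaussian. So Proposition \ref{prop:Convergence} shows that $I(\varphi_\tau)$ is continuously differentiable and may be differentiated under the integral and the sum. By Lemmas \ref{lem:Identity} and \ref{lem:Parts},
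$$\frac{\partial}{\partial \overline{\tau}} I(\varphi_\tau) = \frac{i}{4v} \sum_{j=1}^l I(D_{A_j} \psi_{j,\tau}) = 0.$$
For $v \geq 1$ we have $\lvert \varphi_\tau \rvert \leq v^{l/2} \lvert \varphi_i \rvert$, where $\varphi_i$ is the function at $\tau = i$. Hence $\Phi^*(\tau,F) = O(v^{l/2})$, and its Fourier coefficients of negative index vanish.
\end{proof}

For $\delta \in L'/L$ of order $N_\delta$ and $k_\delta \in \IZ/N_\delta \IZ$, let $\zeta_+^{k_\delta}(s)$ be the sum of $m^{-s}$ over all positive integers $m \equiv k_\delta \bmod N_\delta$.

\begin{thm}\label{thm:Main}
Suppose that $F$ has singular weight $\kappa = \frac{l}{2} - 1 > 0$. Then $\Phi^*(\tau,F)$ is independent of $\tau$, invariant under $\rho_L$, and equal to
$$\frac{\Gamma(l/2)}{2(2\pi)^{l/2}} \sum_{\gamma \in \Iso(L'/L)} \sum_{\substack{\delta \in \Iso(L'/L) \\ \gamma = k_\delta \delta}} \zeta_+^{k_\delta}(l-\kappa) \sum_{\lambda \in \pi_L^{-1}(\delta)} a_{F,\lambda}(0)\, C(\lambda)\, \frake_\gamma,$$
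with the positive constants $C(\lambda)$ of Definition \ref{defn:Constant}.
\end{thm}

\begin{proof}
Here $k = 0$. By Proposition \ref{prop:Holomorphic}, the components of $\Phi^*(\tau,F)$ are holomorphic functions on the compact modular curve belonging to the kernel of $\rho_L$. Thus $\Phi^*(\tau,F)$ is constant, and the transformation law says that it is an invariant vector.

To evaluate it, put $v = 1$ and average over $u \in [0,n]$, where $n > 0$ and $n\, q(L') \subseteq \IZ$. Proposition \ref{prop:Convergence} permits all of the following rearrangements. Since $\varphi_{u+i}(x) = e(u q(x)) \varphi_i(x)$, only the isotropic vectors of $L'$ survive, and on isotropic vectors $\varphi_i = \xi^\kappa \exp(-2\pi \lvert \xi \rvert^2)$. The zero vector contributes nothing because $\kappa > 0$. Every other isotropic vector is uniquely of the form $m\lambda$ with $m \geq 1$ and $\lambda \in \Iso_0(L')$. Unfolding gives
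$$\Phi^*(\tau,F) = \frac12 \sum_{\lambda \in \Gamma(L) \bs \Iso_0(L')} \sum_{m=1}^\infty m^\kappa J(\lambda,m)\, \frake_{m\lambda},$$
where
$$J(\lambda,m) = \int_{\Gamma(L)_\lambda \bs G} F(gw) (\lambda,gw)^\kappa \exp\big(-2\pi m^2 \lvert (\lambda,gw) \rvert^2\big)\, \dd g.$$
Write $gw = cZ_L$ using the tube domain at $\lambda$. Then $c = (\lambda,gw)$, and $(gw, g\overline{w}) = 2$ gives $\lvert c \rvert^2 = 1/(Y,Y)$. Passing from $\Gamma(L)_\lambda \bs G$ to $\Gamma(L)_\lambda \bs \IH_l$ produces the factor $\varepsilon$, because $-1 \notin \Gamma(L)_\lambda$. So Lemma \ref{lem:Stabilizer} yields
$$J(\lambda,m) = \varepsilon \int_{\Gamma(K_\lambda) \bs C} \bigg( \int_{W/N_\lambda K_\lambda} F_\lambda(X + iY)\, \dd X \bigg) \exp\Big(-\frac{2\pi m^2}{(Y,Y)}\Big) \frac{\dd Y}{q(Y)^l}.$$
The inner integral equals $N_\lambda^l \vol(K_\lambda)\, a_{F,\lambda}(0)$. In the outer one substitute $Y = r^{-1/2} \eta$ with $r > 0$ and $\eta \in H_\lambda$, so that $q(Y)^{-l} \dd Y = 2^{l-1} r^{l/2} \frac{\dd r}{r} \dd \eta$. We find
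$$J(\lambda,m) = a_{F,\lambda}(0)\, C(\lambda) \int_0^\infty e^{-2\pi m^2 r} r^{l/2} \frac{\dd r}{r} = \frac{\Gamma(l/2)}{(2\pi)^{l/2} m^l}\, a_{F,\lambda}(0)\, C(\lambda),$$
and therefore
\begin{equation}\label{eq:ConstantTerm}
\Phi^*(\tau,F) = \frac{\Gamma(l/2)}{2(2\pi)^{l/2}} \sum_{\lambda \in \Gamma(L) \bs \Iso_0(L')} a_{F,\lambda}(0)\, C(\lambda) \sum_{m=1}^\infty m^{\kappa - l} \frake_{m\lambda}.
\end{equation}
Collecting the terms with $\pi_L(\lambda) = \delta$ and $m\delta = \gamma$ gives the stated formula.
\end{proof}

\begin{rem}
In \cite[Theorem 9.3]{Kiefer} the constant appears as
$$C(\lambda) = \vol(K_\lambda)\, [\Gamma(L)_\lambda : K_\lambda \rtimes \Gamma(K_\lambda)]\, C(\Gamma(K_\lambda)),$$
where the last factor is only asserted to be positive. For our choice of $K_\lambda$ the index is $1$ by Lemma \ref{lem:Stabilizer}, and the last factor is $2^{l-1} \varepsilon N_\lambda^l \vol(\Gamma(K_\lambda) \bs H_\lambda)$. For given $L$ it depends only on $K_\lambda$, since $\lvert L'/L \rvert = N_\lambda^2 \lvert K_\lambda'/K_\lambda \rvert$. The normalization \eqref{eq:Theta} is the one used in the proof of that theorem. The definition in \cite[Section 6]{Kiefer} carries an additional factor $(-2i)^{-\kappa}$, which multiplies the lift by the same number.
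\end{rem}

\begin{rem}
The singular weight entered only through $k = 0$. For every weight $1 \leq \kappa \leq l-2$, the same computation shows that the right-hand side of \eqref{eq:ConstantTerm} is the constant term of the holomorphic modular form $\Phi^*(\tau,F)$.
\end{rem}

The description of the image of the additive lift in \cite{Kiefer} uses the theorem through the following consequence (Corollary 9.6 there).

\begin{cor}\label{cor:Kernel}
Let $F$ have singular weight. Then $\Phi^*(\tau,F) = 0$ if and only if
$$\sum_{\lambda \in \pi_L^{-1}(\delta)} a_{F,\lambda}(0)\, C(\lambda) = 0 \qquad \text{for all } \delta \in \Iso(L'/L).$$
For injective $\pi_L$ this means that $a_{F,\lambda}(0) = 0$ for all $\lambda \in \Iso_0(L')$.
\end{cor}

\begin{proof}
Define endomorphisms $[m]$ of $\IC[L'/L]$ by $[m] \frake_\gamma = \frake_{m\gamma}$. By \eqref{eq:ConstantTerm}, the lift is a non-zero multiple of the image of $\sum_\lambda a_{F,\lambda}(0) C(\lambda) \frake_\lambda$ under the operator $\sum_{m \geq 1} m^{\kappa - l} [m]$. Since $[m][n] = [mn]$ and $l - \kappa \geq 2$, this operator has the inverse $\sum_{m \geq 1} \mu(m) m^{\kappa - l} [m]$, where $\mu$ is the M\"obius function.
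\end{proof}

\end{document}
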